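\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dimnuc}{\mathrm{dim}_\mathrm{nuc}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cs}{\mathrm{C}^*}

\begin{document}

\title[Nuclear dimension of extensions]{Nuclear dimension of extensions via almost commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Evington's bound on the nuclear dimension of full extensions of $\O_\infty$-stable $\Cs$-algebras, with Lin's theorem on almost commuting matrices in place of uniqueness theorems for maps. The argument shows more: the nuclear dimension of any extension is at most the sum of the nuclear dimensions of the ideal and the quotient.
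\end{abstract}

\maketitle

\section*{Introduction}

The nuclear dimension of Winter and Zacharias (\cite{WZ10}) counts the colours needed to approximate a $\Cs$-algebra through finite-dimensional algebras, where each colour is an order zero map. It extends covering dimension of spaces, it vanishes on approximately finite-dimensional (AF) algebras, and its finiteness is the regularity hypothesis in the classification of simple nuclear $\Cs$-algebras.

For an extension $0 \to J \to A \to B \to 0$, Winter and Zacharias proved in \cite[Proposition 2.9]{WZ10} that
\begin{equation}\label{eqn:WZ}
\begin{split}
\max\{\dimnuc(J), \dimnuc(B)\} &\leq \dimnuc(A)\\ &\leq \dimnuc(J) + \dimnuc(B) + 1.
\end{split}
\end{equation}
Whether the first inequality is always an equality is \cite[Problem LXXXII]{STW}. Brake and Winter showed that it is for the Toeplitz algebra (\cite{BW19}), and further cases were settled in \cite{Gla20, GT22, ENSW}. Our aim is a simple proof of the following result of Evington.

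\begin{theorem}[{\cite[Theorem 1]{Ev22}}]\label{thm:main}
Suppose that $J$ is a separable stable $\Cs$-algebra, that $B$ is a non-zero, separable, nuclear, $\O_\infty$-stable $\Cs$-algebra, and that $0 \to J \to A \to B \to 0$ is a full extension. Then
\begin{equation*}
1 \leq \dimnuc(A) \leq \dimnuc(J) + 1.
\end{equation*}
In particular, $\dimnuc(A) = 1$ when $J$ is a stable AF algebra.
\end{theorem}

Fullness means that the Busby invariant sends each non-zero element of $B$ to an element generating $M(J)/J$ as an ideal. Bosa, Gabe, Sims and White proved that algebras $B$ as above have nuclear dimension one (\cite[Theorem A]{BGSW}), so \eqref{eqn:WZ} gives the upper bound $\dimnuc(J)+2$. The content of Theorem \ref{thm:main} is that one colour can be saved. We show that one colour can be saved in every extension.

\begin{theorem}\label{thm:sum}
For any extension of $\Cs$-algebras $0 \to J \to A \to B \to 0$,
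\begin{equation*}
\dimnuc(A) \leq \dimnuc(J) + \dimnuc(B).
\end{equation*}
\end{theorem}

Thus fullness and stability are not needed in Theorem \ref{thm:main}, and the hypotheses on $B$ enter only through the value $\dimnuc(B)=1$. We quote this value from \cite{BGSW}, as does \cite{Ev22}, and use nothing else from that paper. Theorem \ref{thm:sum} also shows that the first inequality in \eqref{eqn:WZ} is an equality whenever $J$ or $B$ is AF, which covers the Toeplitz and Cuntz--Toeplitz algebras.

We know of two earlier proofs of Theorem \ref{thm:main}. The original one combines Gabe's ideal-related uniqueness theorem for $\O_\infty$-stable maps with the theory of purely large extensions and the ideal-preserving approximations constructed in \cite{BGSW}. Recently, Evington, Faurot and Schafhauser (\cite{EFS26}) recovered the theorem from Szab\'o's $KK$-uniqueness theorem. For full separable extensions with stable ideal, they bound $\dimnuc(A)$ by the maximum of $\dimnuc(J)+1$ and the \emph{faithful} nuclear dimension of $B$. Their bound can be sharper than ours when $\dimnuc(B) \geq 2$. They record \eqref{eqn:WZ} as the best estimate known in general, so Theorem \ref{thm:sum} appears to be new.

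Both earlier proofs conjugate an order zero map onto a model by a unitary, and this is the step that needs classification. We construct no such unitary. Lift an $(m+1)$-coloured approximation of $B$ to maps $\eta^{(j)}\sigma^{(j)}:A \to A$, and take almost central positive contractions $h,f \in J$ with $fh = h$. Then
\begin{equation}\label{eqn:intro}\tag{$\dagger$}
\begin{split}
a \approx {}& \big[ha + (f-h)\eta^{(0)}\sigma^{(0)}(a)\big] + (1-f)\eta^{(0)}\sigma^{(0)}(a)\\
&+ \sum_{j=1}^m (1-h)\eta^{(j)}\sigma^{(j)}(a).
\end{split}
\end{equation}
The bracket lies in $J$, so we approximate it using the colours of $J$. We cut one of these colours in two with a projection in its finite-dimensional domain. The inner piece is orthogonal to $1-f$. The outer piece does not see $ha$, so it depends only on $\sigma^{(0)}(a)$ and can be added to the second term of \eqref{eqn:intro}. The resulting map is dominated by $\eta^{(0)}$, so it is automatically order zero. It is also orthogonal to the inner piece, so the two form a single colour. The projection comes from Lin's theorem on almost commuting matrices (\cite{Lin97, FR96}). Apart from that theorem, the proof of Theorem \ref{thm:sum} uses only quasicentral approximate units and basic facts about order zero maps.

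Several ingredients have precedents. The pair $h,f$ and the use of Lin's theorem to save a colour go back to Brake and Winter's treatment of the Toeplitz algebra (\cite{BW19}). Cutting down an approximation by a spectral projection is the method of \cite[Proposition 2.5]{WZ10}, and Davidson (\cite{Da85}) related projections of the kind we need to almost commuting matrices. Absorbing the outer part of a colour into one large piece parallels the treatment of unitisations in \cite[Proposition 3.11]{KW04} and the saturated unions of covers in \cite{BD01}.

\subsection*{Structure of paper}
Section \ref{sec:prelims} states the standard results that we use. Section \ref{sec:cut} contains two lemmas, one for cutting a colour and one for merging two. Theorems \ref{thm:sum} and \ref{thm:main} are proved in Section \ref{sec:dimension}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

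The abbreviations c.p.\ and c.p.c.\ stand for completely positive and completely positive contractive, and $a \approx_\epsilon b$ means $\|a-b\| \leq \epsilon$. Expressions such as $1-h$ are read in a unitisation. The indicator function of a set $S$ is $\chi_S$.

Let $\omega$ be a free ultrafilter on $\N$. The ultraproduct $\prod_{i\to\omega} A_i$ is the algebra of bounded sequences modulo those that tend to zero along $\omega$. When $A_i = A$ for all $i$, we denote it by $A_\omega$ and view $A \subseteq A_\omega$ as the constant sequences. A bounded sequence of elements $x_i$, or of maps $\phi_i$, induces an element $x$, or a map $\phi$, at the level of ultraproducts. We indicate this by dropping the index $i$, and we call the sequence a \emph{lift}.

\subsection{Order zero maps and nuclear dimension}

A c.p.\ map $\phi$ is \emph{order zero} if $\phi(x)\phi(y) = 0$ for all positive $x,y$ with $xy=0$.

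\begin{proposition}\label{prop:oz}
Let $\phi:A \to B$ be a c.p.c.\ order zero map.
\begin{enumerate}[(i)]
\item \textup{(\cite{WZ09}; see \cite[Theorem 1.2]{WZ10}.)} There are a $^*$-homomorphism $\rho:A \to B^{**}$ and a positive contraction $t \in B^{**}$ commuting with $\rho(A)$ such that $\phi(x) = t\rho(x)$ for all $x \in A$. If $A$ is unital, one can take $t = \phi(1)$.
\item \textup{(\cite[Proposition 1.2.4]{Wi09}.)} If $A$ is finite-dimensional and $\pi:E \to B$ is a surjective $^*$-homomorphism, then $\phi = \pi \circ \hat\phi$ for some c.p.c.\ order zero map $\hat\phi:A \to E$.
\end{enumerate}
\end{proposition}

By (i), we have $\phi(x)\phi(y) = t^2\rho(xy)$. Hence $\phi$ takes commuting elements to commuting elements, and $\|\phi(x)\phi(y)\| \leq \|xy\|$. This inequality shows that a sequence of c.p.c.\ order zero maps induces an order zero map between ultraproducts. Conversely, by (ii), a c.p.c.\ order zero map from a finite-dimensional algebra into an ultraproduct lifts to a sequence of c.p.c.\ order zero maps.

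\begin{lemma}\label{lem:dominate}
Let $\phi,\zeta:A \to B$ be c.p.\ maps with $\zeta(x) \leq \phi(x)$ for all $x \in A_+$. If $\phi$ is c.p.c.\ order zero, then so is $\zeta$.
\end{lemma}
\begin{proof}
The norm of a c.p.\ map is the supremum of its norms on positive contractions, so $\zeta$ is contractive. If $0 \leq b \leq b'$ and $b'z = 0$, then $z^*bz = 0$ and so $bz = 0$. Applying this twice shows that $\phi(x)\phi(y) = 0$ implies $\zeta(x)\zeta(y) = 0$ for $x,y \in A_+$.
\end{proof}

\begin{definition}[{\cite[Definition 2.1]{WZ10}}]
We have $\dimnuc(A) \leq n$ if, given a finite set $\F \subseteq A$ and $\epsilon > 0$, there are finite-dimensional $\Cs$-algebras $F^{(j)}$, c.p.c.\ maps $\psi^{(j)}:A \to F^{(j)}$ and c.p.c.\ order zero maps $\phi^{(j)}:F^{(j)} \to A$, for $0 \leq j \leq n$, such that
\begin{equation*}
\Big\|a - \sum_{j=0}^n \phi^{(j)}\psi^{(j)}(a)\Big\| < \epsilon, \qquad a \in \F.
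\end{equation*}
We call each pair $(\psi^{(j)},\phi^{(j)})$ a \emph{colour}.
\end{definition}

By linearity, it is enough to consider sets $\F$ of positive contractions.

\subsection{Quasicentral approximate units}\label{sec:qc}

Let $J \lhd A$ have quotient map $\pi$. By \cite[Theorem 1]{Ar77}, $J$ has an approximate unit $(e_\lambda)$ of positive contractions with $\|e_\lambda a - ae_\lambda\| \to 0$ for all $a \in A$. As for any approximate unit, $\|(1-e_\lambda)a\| \to \|\pi(a)\|$.

\subsection{Almost commuting matrices}

\begin{theorem}[Lin \cite{Lin97}; see \cite{FR96} for a short proof]\label{thm:Lin}
For each $\epsilon > 0$ there is $\delta > 0$ with the following property. If $x,y$ are self-adjoint contractions in a matrix algebra of any size and $\|xy-yx\| < \delta$, then that algebra contains commuting self-adjoint elements $x',y'$ with $\|x-x'\| < \epsilon$ and $\|y-y'\| < \epsilon$.
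\end{theorem}

Working summand by summand, the same holds in all finite-dimensional $\Cs$-algebras $H_i$. Consequently, commuting self-adjoint contractions $x,y \in \prod_{i\to\omega}H_i$ have self-adjoint lifts with $x_iy_i = y_ix_i$ for every $i$. To see this, take any lifts to self-adjoint contractions and replace the $i$-th pair by a nearest commuting self-adjoint pair.

\section{Cutting and merging colours}\label{sec:cut}

The first lemma provides an approximate support projection for a positive element, commuting with a given order zero map. It is the only place where Lin's theorem is used.

\begin{lemma}\label{lem:cut}
Let $F$ and $G_i$, $i \in \N$, be finite-dimensional $\Cs$-algebras, and put $\G = \prod_{i\to\omega}G_i$. Let $c:F \to \G$ be a c.p.c.\ order zero map, and let $v \in \G$ be a positive contraction commuting with $c(F)$. For every $\delta > 0$ there are projections $p_i \in G_i$ such that $p \in \G$ commutes with $c(F)$ and
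\begin{equation*}
\delta p \leq v, \qquad \|(1-p)v(1-p)\| \leq \delta.
\end{equation*}
\end{lemma}
\begin{proof}
We will find lifts of $v$ and $c$ that commute exactly. Lift $c$ to c.p.c.\ order zero maps $c_i:F \to G_i$. By Proposition \ref{prop:oz}(i), $c_i = k_i\rho_i$, where $\rho_i:F \to G_i$ is a $^*$-homomorphism and $k_i = c_i(1)$ lies in $H_i = G_i \cap \rho_i(F)'$.

Let $E_i:G_i \to H_i$ be the conditional expectation that averages over conjugation by the unitaries $\rho_i(u) + 1 - \rho_i(1)$, with $u$ in the unitary group of $F$. Since $F$ is finite-dimensional, the induced map $E$ fixes every element of $\G$ that commutes with $\rho(F)$. The element $vk = kv$ is one of these, because
\begin{equation*}
\rho(x)kv = c(x)v = vc(x) = vk\rho(x), \qquad x \in F.
\end{equation*}
So $w = E(v)$ satisfies $wk = E(vk) = vk$, and likewise $kw = kv$. In particular, $w$ and $k$ are commuting positive contractions in $\prod_{i\to\omega}H_i$. By Theorem \ref{thm:Lin}, they lift to commuting elements $w_i, k_i' \in H_i$, which we may take to be positive.

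Let $(v_i)_i$ be a self-adjoint lift of $v$, and set
\begin{equation*}
\tau_i = \|(v_i-w_i)k_i'\|^{1/2}, \qquad r_i = \chi_{(\tau_i,\infty)}(k_i') \in H_i.
\end{equation*}
Functional calculus gives $\|(1-r_i)k_i'\| \leq \tau_i$ and $\|(v_i-w_i)r_i\| \leq \tau_i$. Moreover $\lim_{i\to\omega}\tau_i = 0$, as $vk = wk$. Hence $rk = k$ and $vr = wr$. Since $wr$ is self-adjoint, $r$ commutes with $v$. It follows that
\begin{equation*}
v_i' = r_iw_i + (1-r_i)v_i(1-r_i) \quad \text{and} \quad c_i'(x) = r_ik_i'\rho_i(x)
\end{equation*}
are lifts of $v$ and $c(x)$. They commute with each other, because $r_i$, $w_i$, $k_i'$ and $\rho_i(x)$ commute pairwise.

Put $p_i = \chi_{(\delta,\infty)}(v_i')$. Then $p$ commutes with $c(F)$ and with $v$, and we have $pv \geq \delta p$ and $0 \leq (1-p)v \leq \delta$. Both required estimates follow.
\end{proof}

The second lemma turns two order zero maps that are orthogonal in the ultrapower into a single order zero map.

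\begin{lemma}\label{lem:merge}
Let $F$ and $G_i$, $i \in \N$, be finite-dimensional $\Cs$-algebras, and let $\phi_i:G_i \to A$ and $\zeta:F \to A_\omega$ be c.p.c.\ order zero maps. Put $q_i = \phi_i(1)$ and suppose that $q\zeta(F) = 0$. For every $\epsilon > 0$ there are c.p.c.\ order zero maps $\theta_i:G_i \oplus F \to A$ such that $\|\theta_i|_{G_i} - \phi_i\| \leq \epsilon$ and $(\theta_i|_F)_i$ lifts $\zeta$.
\end{lemma}
\begin{proof}
Write $\phi_i = q_i\rho_i$ as in Proposition \ref{prop:oz}(i). Then $\phi_i' = (q_i-\epsilon)_+\rho_i$ is a c.p.c.\ order zero map into $A$ with $\|\phi_i' - \phi_i\| \leq \epsilon$. Let $w_i = (1-q_i/\epsilon)_+$. The subalgebra $A_i = \overline{w_iAw_i}$ is orthogonal to the range of $\phi_i'$. As $q\zeta(F) = 0$, we have $\zeta(x) = w\zeta(x)w \in \prod_{i\to\omega}A_i$ for all $x \in F$. So $\zeta$ lifts to c.p.c.\ order zero maps $\zeta_i:F \to A_i$. Define $\theta_i(y,x) = \phi_i'(y) + \zeta_i(x)$.
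\end{proof}

\section{Nuclear dimension}\label{sec:dimension}

We need approximations of the ideal in which one of the outgoing maps is order zero in the limit. The next lemma is a version of \cite[Proposition 3.2]{WZ10}, and we include the proof.

\begin{lemma}\label{lem:approx}
Suppose $\dimnuc(J) \leq n$. Let $D \subseteq J_\omega$ be a separable $\Cs$-subalgebra and let $\epsilon > 0$. For $0 \leq j \leq n$ and $i \in \N$, there are finite-dimensional $\Cs$-algebras $G_i^{(j)}$, c.p.c.\ maps $\gamma_i^{(j)}:J \to G_i^{(j)}$ and c.p.c.\ order zero maps $\phi_i^{(j)}:G_i^{(j)} \to J$ such that
\begin{enumerate}[(i)]
\item $\|d - \sum_{j=0}^n \phi^{(j)}\gamma^{(j)}(d)\| \leq \epsilon\|d\|$ for all $d \in D$;
\item $\phi^{(0)}\gamma^{(0)}(d) \leq d$ for all $d \in D_+$;
\item the restriction of $\gamma^{(0)}$ to $D$ is order zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix lifts of a dense sequence in $D$. Choose the $i$-th approximation of $J$ to be accurate to within $1/i$ on the $i$-th entries of the first $i$ of these lifts. Then $\sum_j \phi^{(j)}\gamma^{(j)}(d) = d$ for all $d \in D$. This gives (ii), since every summand is a positive map.

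Now discard from $G_i^{(0)}$ each simple summand $M$ with $\|\phi_i^{(0)}(1_M)\| < \epsilon$. Distinct summands have orthogonal images, so $\phi^{(0)}\gamma^{(0)}$ changes by at most $\epsilon$ in norm. It can only decrease on positive elements. Thus (i) and (ii) hold.

On a remaining summand $M$, write $\phi_i^{(0)} = t\rho$ with $t = \phi_i^{(0)}(1_M)$. As $M$ is a matrix algebra and $t$ commutes with $\rho(M)$, we have $\|t^2\rho(z)\| = \|t\|^2\|z\|$ for $z \in M$. Taking the maximum over the summands gives
\begin{equation*}
\|\phi_i^{(0)}(x)\phi_i^{(0)}(y)\| \geq \epsilon^2\|xy\|, \qquad x,y \in G_i^{(0)},
\end{equation*}
and this inequality passes to $\phi^{(0)}$. By (ii) and Lemma \ref{lem:dominate}, $\phi^{(0)}\gamma^{(0)}$ is order zero on $D$. Hence so is $\gamma^{(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
We may assume that $n = \dimnuc(J)$ and $m = \dimnuc(B)$ are finite. Let $\pi:A \to B$ be the quotient map, let $\F \subseteq A$ be a finite set of positive contractions, and let $\epsilon > 0$. We will approximate $\F$ to within $7\epsilon$ using $n+m+1$ colours. The superscript $(0)$ is omitted whenever an object of colour $0$ appears on its own.

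\smallskip
\emph{Step 1: the decomposition \eqref{eqn:intro}.}
Take an $(m+1)$-coloured approximation of $\pi(\F)$, and lift its order zero maps to $A$ by Proposition \ref{prop:oz}(ii). This gives finite-dimensional algebras $F^{(j)}$, c.p.c.\ maps $\sigma^{(j)}:A \to F^{(j)}$ and c.p.c.\ order zero maps $\eta^{(j)}:F^{(j)} \to A$ such that
\begin{equation*}
y_a = a - \sum_{j=0}^m \eta^{(j)}\sigma^{(j)}(a)
\end{equation*}
satisfies $\|\pi(y_a)\| < \epsilon$ for $a \in \F$. Let $A_0$ be the separable $\Cs$-algebra generated by $\F$ and the ranges of the $\eta^{(j)}$. By Section \ref{sec:qc}, there are positive contractions $e_i \in J$ such that $e \in J_\omega$ commutes with $A_0$ and $\|(1-e)y_a\| \leq \epsilon$ for $a \in \F$.

Put $h_i = (2e_i-1)_+$ and $f_i = \min(2e_i,1)$. These are positive contractions in $J$ with $f_ih_i = h_i \leq f_i$, and $h$ and $f$ commute with $A_0$. Since $(1-h)^2 \leq 4(1-e)^2$, we have $\|(1-h)y_a\| \leq 2\epsilon$. Define c.p.\ maps $\alpha_i:A \to J$ by
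\begin{equation*}
\alpha_i(a) = h_i^{1/2}ah_i^{1/2} + (f_i-h_i)^{1/2}\eta\sigma(a)(f_i-h_i)^{1/2}.
\end{equation*}
They are contractive, as $\alpha_i(a) \leq f_i$ for positive contractions $a$. For $a \in \F$, we have $\alpha(a) = ha + (f-h)\eta\sigma(a)$, and so
\begin{equation}\label{eqn:step1}
\begin{split}
a &\approx_{2\epsilon} a - (1-h)y_a\\
&= \alpha(a) + (1-f)\eta\sigma(a) + \sum_{j=1}^m(1-h)\eta^{(j)}\sigma^{(j)}(a).
\end{split}
\end{equation}

\smallskip
\emph{Step 2: cutting a colour of the ideal.}
Apply Lemma \ref{lem:approx} to the $\Cs$-algebra $D \subseteq J_\omega$ generated by $h$, $hA_0$ and $(f-h)A_0$. For $a \in \F$, this gives
\begin{equation}\label{eqn:ideal}
\alpha(a) \approx_\epsilon \phi\gamma\alpha(a) + \sum_{j=1}^n \phi^{(j)}\gamma^{(j)}\alpha(a).
\end{equation}
Define
\begin{equation*}
v = \gamma(h), \qquad c(x) = \gamma\big((f-h)\eta(x)\big) \quad (x \in F).
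\end{equation*}
The map $x \mapsto (f-h)\eta(x)$ is c.p.c.\ order zero, and its range lies in $D$ and commutes with $h$. Since $\gamma$ is order zero on $D$, the map $c$ is c.p.c.\ order zero and its range commutes with $v$. Lemma \ref{lem:cut} therefore provides projections $p_i \in G_i$ such that $p$ commutes with $c(F)$ and
\begin{equation}\label{eqn:p}
\epsilon^2 p \leq v, \qquad \|(1-p)v(1-p)\| \leq \epsilon^2.
\end{equation}

Let $a \in \F$. Then $0 \leq \gamma(ha)^2 \leq \gamma(ha) \leq v$, so $\|(1-p)\gamma(ha)\| \leq \epsilon$ by \eqref{eqn:p}. Hence $\gamma(ha) \approx_{2\epsilon} p\gamma(ha)p$. As $\gamma\alpha(a) = \gamma(ha) + c(\sigma(a))$ and $p$ commutes with $c(F)$, we obtain
\begin{equation}\label{eqn:cut}
\gamma\alpha(a) \approx_{2\epsilon} p\,\gamma\alpha(a)\,p + (1-p)c(\sigma(a)).
\end{equation}

\smallskip
\emph{Step 3: absorbing the outer piece.}
Define a c.p.\ map $\zeta:F \to A_\omega$ by
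\begin{equation*}
\zeta(x) = \phi\big((1-p)c(x)\big) + (1-f)\eta(x).
\end{equation*}
Combining \eqref{eqn:step1}, \eqref{eqn:ideal} and \eqref{eqn:cut} gives, for $a \in \F$,
\begin{equation}\label{eqn:final}
\begin{split}
a \approx_{5\epsilon} {}& \big[\phi\big(p\,\gamma\alpha(a)\,p\big) + \zeta\sigma(a)\big]\\
&+ \sum_{j=1}^n \phi^{(j)}\gamma^{(j)}\alpha(a) + \sum_{j=1}^m(1-h)\eta^{(j)}\sigma^{(j)}(a).
\end{split}
\end{equation}
We check the two properties that make the bracket a single colour.

First, $\zeta$ is c.p.c.\ order zero. Indeed, for $x \in F_+$, Lemma \ref{lem:approx}(ii) gives
\begin{equation*}
\zeta(x) \leq \phi(c(x)) + (1-f)\eta(x) \leq (f-h)\eta(x) + (1-f)\eta(x) \leq \eta(x),
\end{equation*}
so Lemma \ref{lem:dominate} applies.

Second, $\phi(p)\zeta(F) = 0$. Indeed, $\phi(p)\phi((1-p)c(x)) = 0$ because $\phi$ is order zero. Also, $\epsilon^2\phi(p) \leq \phi\gamma(h) \leq h$ by \eqref{eqn:p} and Lemma \ref{lem:approx}(ii). Since $h(1-f) = 0$, it follows that $\phi(p)(1-f) = 0$.

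\smallskip
\emph{Step 4: counting colours.}
Apply Lemma \ref{lem:merge} to $\zeta$ and the restrictions of the $\phi_i$ to $p_iG_ip_i$, obtaining c.p.c.\ order zero maps $\theta_i:p_iG_ip_i \oplus F \to A$. For $1 \leq j \leq m$, lift the c.p.c.\ order zero map $(1-h)\eta^{(j)}:F^{(j)} \to A_\omega$ to c.p.c.\ order zero maps $\xi_i^{(j)}:F^{(j)} \to A$. For $a \in A$, set
\begin{equation*}
\Lambda_i(a) = \theta_i\big(p_i\gamma_i\alpha_i(a)p_i,\ \sigma(a)\big) + \sum_{j=1}^n \phi_i^{(j)}\gamma_i^{(j)}\alpha_i(a) + \sum_{j=1}^m \xi_i^{(j)}\sigma^{(j)}(a).
\end{equation*}
Each of these $1+n+m$ terms is a c.p.c.\ map into a finite-dimensional algebra followed by a c.p.c.\ order zero map into $A$. By \eqref{eqn:final} and the choice of $\theta_i$, we have $\lim_{i\to\omega}\|a - \Lambda_i(a)\| \leq 6\epsilon$ for $a \in \F$. So for some $i$ we have $\|a - \Lambda_i(a)\| < 7\epsilon$ for all $a \in \F$. Therefore $\dimnuc(A) \leq n+m$.
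\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Theorem A]{BGSW}, every non-zero, separable, nuclear, $\O_\infty$-stable $\Cs$-algebra has nuclear dimension one, so $\dimnuc(B) = 1$. Nuclear dimension does not increase on passing to quotients (\cite[Proposition 2.3(iv)]{WZ10}), which gives $\dimnuc(A) \geq 1$. Theorem \ref{thm:sum} gives $\dimnuc(A) \leq \dimnuc(J) + 1$. If $J$ is AF, then $\dimnuc(J) = 0$ and the two bounds agree.
\end{proof}

\end{document}
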